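\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IF{{\mathbb F}}
\def\IR{{\mathbb R}}
\def\bM{{\mathbf M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Parallelism preservers of arbitrary $C^*$-algebras]
{Linear parallelism preservers of arbitrary \texorpdfstring{$C^*$}{C*}-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vectors $a,b$ form a triangle equality attaining (TEA) pair when
$\|a+b\|=\|a\|+\|b\|$, and are parallel when this holds after $b$ is
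multiplied by a unimodular scalar. Let $T$ be a linear map from a complex
$C^*$-algebra, other than $\IC\oplus_\infty\IC$ and $\bM_2(\IC)$, into any
normed space. We prove that $T$ sends parallel pairs to parallel pairs if
and only if it has rank at most one or is a scalar multiple of an isometry.
No continuity, injectivity, surjectivity or preservation in the reverse
direction is assumed. On every complex $C^*$-algebra, the TEA preservers are
exactly the scalar multiples of isometries. This solves a problem of Li,
Tsai, Wang and Wong. We also treat real and complex standard operator
spaces, and determine all such preservers on the two exceptional algebras
and on every JB$^*$-triple.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a $C^*$-algebra determines its Jordan structure. By theorems of
Kadison \cite{Kad} and, in the nonunital case, Paterson and Sinclair
\cite{PS}, a surjective linear isometry between $C^*$-algebras has the form
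$a\mapsto uJ(a)$, with $J$ a Jordan $^*$-isomorphism and $u$ a unitary
multiplier. We show that the norm is in turn determined, up to a constant,
by the cases of equality in the triangle inequality.

Let $E,Y$ be normed spaces over $\IF=\IR$ or $\IC$. A pair $(a,b)$ in $E$ is
\emph{triangle equality attaining} (TEA) if $\|a+b\|=\|a\|+\|b\|$. It is
\emph{parallel}, written $a\parallel b$, if $(a,\lambda b)$ is TEA for some
unimodular $\lambda\in\IF$. A linear map $T:E\to Y$ \emph{preserves parallel
pairs} if
\[
 a\parallel b\quad\Longrightarrow\quad Ta\parallel Tb .
\]
TEA preservers are defined likewise, and they preserve parallel pairs. There
are two obvious kinds of parallelism preservers: maps of rank at most one,
and \emph{scalar multiples of isometries}, by which we mean maps with
$\|Ta\|=\gamma\|a\|$ for a constant $\gamma\ge0$.

Li, Tsai, Wang and Wong classified the preservers from $\ell_\infty^n$ to
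itself \cite{LTWW-lp} and from $\bM_{m,n}$ to itself \cite{LTWW-matrix}.
In \cite{LTWW}, which is the starting point of this paper, they showed that
the following parallelism preservers are multiples of isometries.
\begin{itemize}
\item Bijections of a finite-dimensional $C^*$-algebra other than
$\IC\oplus_\infty\IC$ and $\bM_2(\IC)$ \cite[Theorem 3.1]{LTWW}.
\item Bijections between spaces $C(X)$ of dimension at least three that
preserve parallelism in both directions \cite[Theorem 2.3]{LTWW}.
\item Surjections between unitarily invariant subspaces of
$B(H,K)\ne\bM_2(\IF)$ that preserve parallelism in both directions, under
hypotheses on finite-rank operators together with weak operator continuity
or compactness \cite[Theorem 4.5]{LTWW}.
\end{itemize}
They asked for which $C^*$-algebras a bijection preserving parallelism in
both directions must be a multiple of an isometry, and whether this always
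holds for TEA pairs \cite[Problem 1.1]{LTWW}. Earlier they had asked whether
one direction suffices for $c_0(\Lambda)$ and $\ell_\infty(\Lambda)$
\cite[Section 3]{LTWW-lp}. For general targets, Mal \cite[Theorem 2.3]{Mal}
proved that a bounded noninjective parallelism preserver on $\ell_\infty^n$,
$c_0$ or $\ell_\infty$ has rank at most one. Manna, Mandal, Paul and Sain
\cite{MMPS} studied preservers through the faces of the unit ball.

We answer these questions for maps that are only assumed to be linear. Let
$\cA$ be any complex $C^*$-algebra, $Y$ any complex normed space, and
$T:\cA\to Y$ a linear map. Theorem~\ref{thm:main} states the following.
\begin{enumerate}[\quad(1)]
\item If $\cA$ is neither $\IC\oplus_\infty\IC$ nor $\bM_2(\IC)$, then $T$
preserves parallel pairs if and only if $\rank T\le1$ or $T$ is a scalar
multiple of an isometry.
\item For every $\cA$, the map $T$ preserves TEA pairs if and only if it is
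a scalar multiple of an isometry.
\end{enumerate}

Both conclusions also hold, over either field, for every nontrivial
$\ell_\infty$-sum of normed spaces of total dimension at least three
(Theorem~\ref{thm:sum}). They hold as well for every subspace of
$B(H,K)\ne\bM_2(\IF)$ containing the finite-rank operators, where
$\dim H,\dim K\ge2$ (Theorem~\ref{thm:standard}). The two exceptions in (1)
are explained by passing to JB$^*$-triples. Among these, (1) fails only for
Hilbert spaces, on which every linear map is a preserver, and for spin
spaces, whose preservers we determine (Theorems~\ref{thm:spin}
and~\ref{thm:triple}).

The proofs in \cite{LTWW} recover points or rank-one operators in the target.
We work instead with the seminorm $a\mapsto\|Ta\|$ on the domain. Its
convexity settles the case of $\ell_\infty$-sums. An infinite-dimensional
$C^*$-algebra need not be such a sum, but it is spanned by finitely many
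subspaces that are, and this makes $T$ bounded when $\rank T\ge2$. An
averaging argument then shows that $T$ scales these subspaces by almost
$\|T\|$, and functional calculus carries this estimate to a dense set.

All $C^*$-algebras and JB$^*$-triples below are complex. Normed spaces need
not be complete, and linear maps need not be bounded.
Section~\ref{s:sum} deals with $\ell_\infty$-sums and matrices,
Section~\ref{s:Cstar} with $C^*$-algebras, Section~\ref{s:standard} with
standard operator spaces, and Section~\ref{s:triple} with spin spaces and
JB$^*$-triples. Jordan theory is used only for Theorem~\ref{thm:triple}.

\section{Linear parallelism preservers of
\texorpdfstring{$\ell_\infty$}{l-infinity}-sums and matrices}\label{s:sum}

Throughout, $p(a)=\|Ta\|$. This seminorm is continuous on each
finite-dimensional subspace. We say that $T$ is \emph{$\gamma$-isometric} on
a subspace $W$ if $p(w)=\gamma\|w\|$ for all $w\in W$. Call a normed space
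\emph{rigid} if every linear parallelism preserver of rank at least two from
it into any normed space is a scalar multiple of an isometry. The two results
of this section hold over either field.

\begin{theorem}\label{thm:sum}
If $X,Z$ are nonzero normed spaces and $\dim X+\dim Z\ge3$, then
$X\oplus_\infty Z$ is rigid.
\end{theorem}

\begin{theorem}\label{thm:matrix}
If $m,n\ge2$ and $(m,n)\ne(2,2)$, then $\bM_{m,n}(\IF)$ with the operator
norm is rigid.
\end{theorem}

The restriction of a preserver to a subspace is a preserver. We use three
further observations repeatedly.
\begin{enumerate}[(O1)]
\item If a parallelism preserver is $\gamma$-isometric, with $\gamma>0$, on
a two-dimensional subspace of a rigid space $W$, then it is
$\gamma$-isometric on $W$.
\item If any three vectors of $E$ lie in a rigid subspace, then $E$ is rigid.
Indeed, fix two vectors with independent images and let the third vary.
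\item Let finitely many vectors depend polynomially on $t\in\IR^d$. If they
are linearly independent for one $t$, then they are independent for a dense
set of $t$, because some minor is a nonzero polynomial.
\end{enumerate}

Rigidity also settles the TEA problem.

\begin{lemma}\label{lem:TEA}
If all injective linear TEA preservers defined on $E$ are scalar multiples of
isometries, then so are all linear TEA preservers defined on $E$. In
particular, this conclusion holds when $E$ is rigid.
\end{lemma}

\begin{proof}
If $T:E\to Y$ preserves TEA pairs, then so does the injective map
$a\mapsto(a,Ta)$ into $E\oplus_1Y$. Hence $\|a\|+\|Ta\|=\gamma\|a\|$ for a
constant $\gamma$.
\end{proof}

The next lemma localizes the smooth point argument behind
\cite[Lemma 1.1]{Mal}, which concerns the case $C=E$.

\begin{lemma}\label{lem:functional}
Let $E$ be finite-dimensional and $T:E\to Y$ linear. Suppose that
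$C\subseteq E$ has nonempty interior and $Ta\parallel Tb$ for all $a,b\in C$.
Then $p=|f|$ on $C$ for some linear functional $f$ on $E$. In particular, if
$C=E$ then $\rank T\le1$.
\end{lemma}

\begin{proof}
Assume $T\neq0$. The convex function $p$ is differentiable at some $a\in C$
with $p(a)>0$. There is exactly one linear functional $f$ with $|f|\le p$ and
$f(a)=p(a)$, since $\operatorname{Re}f$ must be the derivative of $p$ at $a$.
Given $b\in C$, choose a unimodular $\lambda$ with
$p(a+\lambda b)=p(a)+p(b)$. The Hahn--Banach theorem gives a linear
functional $g$ with $|g|\le p$ and $g(a+\lambda b)=p(a)+p(b)$. Then
$g(a)=p(a)$ and $g(\lambda b)=p(b)$. Thus $g=f$ and $|f(b)|=p(b)$.
\end{proof}

For $Y=\ell_\infty^2$, the following form appears in \cite{LTWW-lp}.

\begin{lemma}\label{lem:two}
Let $T:\ell_\infty^2\to Y$ be an injective linear parallelism preserver.
There are $\gamma>0$ and $\beta\in\IF$ with $|\beta|<1$ such that
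\[
 p(s,t)=\gamma\max\{|s+\beta t|,\ |\bar\beta s+t|\}.
\]
The first term gives the maximum when $|s|\ge|t|$. In particular,
$p(1,0)=p(0,1)$.
\end{lemma}

\begin{proof}
Each of the sets $\{|s|\ge|t|\}$ and $\{|t|\ge|s|\}$ consists of mutually
parallel vectors. By Lemma~\ref{lem:functional}, $p=\gamma|s+\beta t|$ on the
first and $p=\delta|\alpha s+t|$ on the second. Since $p$ is a norm,
$\gamma,\delta>0$ and $|\alpha|,|\beta|<1$. For $|\lambda|=1$ we get
$\gamma|1+\beta\lambda|=\delta|1+\bar\alpha\lambda|$. Squaring and varying
$\lambda$ gives
\[
 \gamma^2(1+|\beta|^2)=\delta^2(1+|\alpha|^2),\qquad
 \gamma^2\beta=\delta^2\bar\alpha .
\]
The map $z\mapsto z/(1+|z|^2)$ is injective on the open unit disc, so
$\beta=\bar\alpha$ and $\gamma=\delta$. Finally,
$|s+\beta t|^2-|\bar\beta s+t|^2=(1-|\beta|^2)(|s|^2-|t|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By (O2) and symmetry, assume that $X,Z$ are finite-dimensional and
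$\dim X\ge2$. Let $T$ be a parallelism preserver of rank at least two.

\textbf{Step 1.} We show that $T$ scales $X$ and $Z$ by the same positive
constant. Suppose $TZ=0$. As in \cite{LTWW-lp,Mal}, we add a large vector
from the kernel. For $x,x'\in X$ and $z\in Z$ of large norm,
$x+z\parallel x'+z$, so $Tx\parallel Tx'$. Lemma~\ref{lem:functional} gives
$\rank T\le1$, a contradiction. Thus $TZ\ne0$, and likewise $TX\ne0$.

Since $\rank T\ge2$, it follows that $Tx,Tz$ are independent for some
$(x,z)\in X\times Z$. By (O3), such pairs are dense. For them,
Lemma~\ref{lem:two} gives $p(x)/\|x\|=p(z)/\|z\|$. By continuity this holds
for all nonzero $x,z$. After rescaling, $p=\|\cdot\|$ on $X$ and on $Z$.

\textbf{Step 2.} For unit vectors $x\in X$ and $z\in Z$, apply
Lemma~\ref{lem:functional} to the set $\{sx+z':z'\in Z,\ \|z'\|\le|s|\}$ in
$\IF x\oplus_\infty Z$, and to the analogous set in $X\oplus_\infty\IF z$.
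We obtain linear functionals $f_x$ on $Z$ and $g_z$ on $X$ with
\begin{equation}\label{eq:fg}
 p(x+z')=|1+f_x(z')|,\qquad p(x'+z)=|1+g_z(x')|
\end{equation}
for $x',z'$ in the unit balls of $X,Z$. Computing $p(x+\lambda z)$ in both
ways gives $|1+\lambda f_x(z)|=|\lambda+g_z(x)|$ whenever $|\lambda|=1$.
Square this and compare $\lambda$ with $-\lambda$ to get
$f_x(z)=\overline{g_z(x)}$. By homogeneity,
\begin{equation}\label{eq:cone}
 p(w+\lambda z)=\Bigl|\,\|w\|+\lambda\,\overline{g_z(w)}/\|w\|\,\Bigr|
 \qquad(0\ne w\in X,\ |\lambda|\le\|w\|).
\end{equation}

\textbf{Step 3.} We show that \eqref{eq:cone} contradicts the triangle
inequality unless $g_z=0$. Suppose $g_z(v)=1$ for some $v\in X$. Since
$\dim X\ge2$, there is a unit vector $y\in\ker g_z$. For
$0<t<1/(2\|v\|)$, put
\[
 w_t=y+tv,\qquad n(t)=\|w_t\|>\tfrac12,\qquad m(t)=t/n(t).
\]
By \eqref{eq:cone}, $p(w_t+\lambda z)=n(t)+\lambda m(t)$ for
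$0\le\lambda\le\frac12$. Fix $t$ at which the convex function $n$ is
differentiable. For small $h>0$, apply $p$ to the identity
$2(w_{t+h}+\frac14z)=w_{t+2h}+(w_t+\frac12z)$. This gives
\[
 \tfrac12\bigl(m(t+h)-m(t)\bigr)\le n(t+2h)-2n(t+h)+n(t)=o(h).
\]
Hence $m'(t)\le0$. But $n(t)^2m'(t)=n(t)-tn'(t)\ge1-2t\|v\|>0$, a
contradiction.

Thus all $g_z$ vanish, and so do all $f_x$. Now \eqref{eq:fg} says that $p=1$
on the unit sphere of $X\oplus_\infty Z$.
\end{proof}

For Hilbert spaces $H,K$ and vectors $\xi\in H$, $\eta\in K$, write
$\eta\otimes\xi=\langle\cdot,\xi\rangle\eta$. If both vectors are nonzero,
put
\begin{equation}\label{eq:V}
 V(\eta,\xi)=\IF\,\eta\otimes\xi\ \oplus_\infty\
 \{b\in B(H,K):b\xi=0,\ b^*\eta=0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Transposing if necessary, we work in $B(H,K)$ with $\dim H=n\ge3$ and
$\dim K=m\ge2$. The subspaces $V(\eta,\xi)$ are rigid by
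Theorem~\ref{thm:sum}, and they cover $B(H,K)$ by the singular value
decomposition. Moreover,
\begin{equation}\label{eq:common}
 \eta\otimes\xi_1\text{ and }\eta\otimes\xi_2\text{ always lie in a common }
 V(\eta',\xi'),
\end{equation}
as we can take $\eta'\perp\eta$ and $\xi'\perp\xi_1,\xi_2$. Let $T$ be a
parallelism preserver of rank at least two.

\textbf{Step 1.} We show that $T$ has rank at least two on some
$V(\eta,\xi)$. Suppose not. By \eqref{eq:common}, each space
$T(\eta\otimes H)$ has dimension at most one. Choose two rank-one operators
with independent images, and an orthonormal basis $\eta,\eta'$ of a plane
containing their ranges. Then $T(\eta\otimes H)$ and $T(\eta'\otimes H)$ are
distinct lines. The kernels of $\xi\mapsto T(\eta\otimes\xi)$ and
$\xi\mapsto T(\eta'\otimes\xi)$ are hyperplanes $\zeta^\perp$ and
$\zeta'^\perp$. Take $\xi\notin\zeta^\perp\cup\IF\zeta'$, and let $\xi'$ be
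the component of $\zeta'$ orthogonal to $\xi$. Then $\eta\otimes\xi$ and
$\eta'\otimes\xi'$ lie in $V(\eta,\xi)$ and have independent images, a
contradiction.

\textbf{Step 2.} The space $V(\eta,\xi)$ is the range of the map
\[
 R_{\eta,\xi}b=\langle b\xi,\eta\rangle\,\eta\otimes\xi+
 (\|\eta\|^2I-\eta\otimes\eta)\,b\,(\|\xi\|^2I-\xi\otimes\xi),
\]
which is polynomial in the real coordinates of $(\eta,\xi)$. By Step 1, (O3)
and rigidity, the identity
\[
 \|\eta\otimes\xi\|\,p(R_{\eta,\xi}b)=p(\eta\otimes\xi)\,\|R_{\eta,\xi}b\|
 \qquad(b\in B(H,K))
\]
holds for a dense set of $(\eta,\xi)$, hence for all. So for all unit vectors
$\eta,\xi$, the map $T$ is $\gamma(\eta,\xi)$-isometric on $V(\eta,\xi)$,
where $\gamma(\eta,\xi)=p(\eta\otimes\xi)$.

By \eqref{eq:common}, $\gamma$ does not depend on $\xi$. Given unit vectors
$\eta_1,\eta_2$, let $u$ be a partial isometry whose range contains both.
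Then $u\in V(\eta_j,u^*\eta_j)$, so $\gamma(\eta_j,u^*\eta_j)=p(u)$ for
$j=1,2$. Therefore $\gamma$ is constant.
\end{proof}

\section{Linear parallelism preservers of
\texorpdfstring{$C^*$}{C*}-algebras}\label{s:Cstar}

\begin{theorem}\label{thm:main}
Let $\cA$ be a $C^*$-algebra, $Y$ a complex normed space, and $T:\cA\to Y$ a
linear map.
\begin{enumerate}[{\rm(a)}]
\item Suppose that $\cA$ is isomorphic to neither $\IC\oplus_\infty\IC$ nor
$\bM_2(\IC)$. Then $T$ preserves parallel pairs if and only if
$\rank T\le1$ or $T$ is a scalar multiple of an isometry.
\item $T$ preserves TEA pairs if and only if it is a scalar multiple of an
isometry.
\end{enumerate}
\end{theorem}

We first isolate the source of automatic continuity. A \emph{cut-off system
of length $N$} in a normed space $E$ consists of unit vectors
$y_1,\dots,y_N$ and commuting linear contractions $B_1,\dots,B_N$ on $E$
such that
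\begin{enumerate}[(C1)]
\item $B_iy_j=y_j$ whenever $i\ne j$;
\item $\|\lambda y_i+B_ib\|=\max\{|\lambda|,\|B_ib\|\}$ for all
$\lambda\in\IF$ and $b\in E$;
\item $(I-B_i)(I-B_j)(I-B_k)=0$ whenever $i,j,k$ are distinct.
\end{enumerate}
The model is a matrix space, with $y_i$ the $i$th diagonal matrix unit and
$B_i$ the map erasing row $i$ and column $i$.

\begin{lemma}\label{lem:cutoff}
Suppose that $E$ has a cut-off system of length $N\ge5$, and let $T:E\to Y$
be a linear parallelism preserver of rank at least two. Then $T$ is bounded.
Moreover, there is $\gamma>0$ such that $T$ is $\gamma$-isometric on each
$W_i=\IF y_i+B_iE$, and
\[
 \gamma\ge(1-8/N)\,\|T\|.
\]
\end{lemma}

\begin{proof}
By (C1) and (C2), the vectors $y_j$ are independent and all lie in
$W_i=\IF y_i\oplus_\infty B_iE$. Thus $W_i$ is rigid by
Theorem~\ref{thm:sum}. Put $C_i=I-B_i$. Expanding $\prod_i(B_i+C_i)$ and
using (C3), we obtain
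\begin{equation}\label{eq:decomp}
 I=\sum_{|S|\le2}D_S,\qquad
 D_S=\prod_{i\in S}C_i\prod_{i\notin S}B_i,
\end{equation}
where $S\subseteq\{1,\dots,N\}$. Note that $D_SE\subseteq W_i$ for
$i\notin S$.

By \eqref{eq:decomp}, there are two independent vectors of the form $TD_Sb$
and $TD_{S'}b'$. Since $N\ge5$, we can choose $i\notin S\cup S'$. Then $T$
has rank at least two on $W_i$, so it is $\gamma$-isometric there for some
$\gamma>0$. Every $W_j$ contains $y_1$ and $y_2$, so (O1) shows that $T$ is
$\gamma$-isometric on every $W_j$. Now \eqref{eq:decomp} gives
$\|Tb\|\le\gamma\sum_S\|D_Sb\|$, and $T$ is bounded.

Let $P(t)=\prod_i(I-tC_i)$. For $0\le t\le1$, each factor
$(1-t)I+tB_i$ is a contraction. By (C3), $P$ is a polynomial of degree at
most two. Hence
\[
 \sum_iC_i=-P'(0)=3P(0)-4P(\tfrac12)+P(1)
\]
has norm at most $8$. Applying $T$ to $Nb=\sum_iB_ib+\sum_iC_ib$ yields
$N\|T\|\le N\gamma+8\|T\|$.
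\end{proof}

Cut-off systems can be built by functional calculus. To include real function
spaces, let $E$ be a closed $\IF$-linear subspace of a $C^*$-algebra of
operators, and assume that $E$ is closed under
\[
 \{a,b,c\}=\tfrac12(ab^*c+cb^*a).
\]
Let $a\in E$ have polar decomposition $a=v|a|$, and let $\Sp(a)$ be the set
of nonzero points in the spectrum of $|a|$. For a continuous function
$f:[0,\|a\|]\to\IF$ with $f(0)=0$, put $f[a]=vf(|a|)$. Approximation by odd
polynomials shows that $f[a]\in E$, and
\begin{equation}\label{eq:calculus}
 \|f[a]\|=\sup_{\Sp(a)}|f|,\qquad \{f[a],g[a],h[a]\}=(f\bar gh)[a].
\end{equation}
For $x\in E$, the \emph{Bergmann operator} $B(x):E\to E$ is defined by
\begin{equation}\label{eq:Bergmann}
 B(x)b=b-2\{x,x,b\}+\{x,\{x,b,x\},x\}.
\end{equation}
In the present setting, $B(x)b=(1-xx^*)\,b\,(1-x^*x)$.

\begin{lemma}\label{lem:Bergmann}
Let $a\in E$ have norm one. Let $\varphi_1,\dots,\varphi_N:[0,1]\to[0,1]$ be
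continuous, with pairwise disjoint supports contained in $(0,1)$. Then the
operators $B_i=B(\varphi_i[a])$ are commuting contractions satisfying
{\rm(C3)}. Moreover, for $f$ as above and $b\in E$:
\begin{enumerate}[{\rm(i)}]
\item if $f\varphi_i=0$, then $B_if[a]=f[a]$;
\item if $f\varphi_i=f$, then $\|f[a]+B_ib\|=\max\{\|f[a]\|,\|B_ib\|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B_ib=(1-k_i)b(1-l_i)$, where $k_i=\varphi_i^2(|a^*|)$ and
$l_i=\varphi_i^2(|a|)$. These are positive contractions with
$k_ik_j=l_il_j=0$ for $i\ne j$. So the $B_i$ are commuting contractions.
Since $(I-B_i)b=k_ib+bl_i-k_ibl_i$, each term in the expansion of the product
in (C3) contains two different $k$'s or two different $l$'s, and vanishes.

By \eqref{eq:calculus}, $B_if[a]=((1-\varphi_i^2)^2f)[a]$, which gives (i).
In (ii), $y=f[a]$ satisfies $y^*(1-k_i)=0$ and $(1-l_i)y^*=0$. Thus $y$ and
$B_ib$ have orthogonal ranges and orthogonal initial spaces.
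\end{proof}

\begin{proposition}\label{prop:infinite}
If there is no finite bound on the cardinalities of the sets $\Sp(a)$,
$a\in E$, then $E$ is rigid.
\end{proposition}

\begin{proof}
Let $T$ be a parallelism preserver of rank at least two. Fix $N\ge5$, and let
$G_N$ be the nonempty set of those $a\in E$ for which $\Sp(a)$ has at least
$N+3$ points.

\textbf{Step 1.} Let $a\in G_N$ have norm one, and choose points
\[
 t_1<\dots<t_N<r<s<1
\]
of $\Sp(a)$. Take functions $\varphi_i$ as in Lemma~\ref{lem:Bergmann},
supported in $(0,r)$, with $\varphi_i=1$ near $t_i$. Take continuous
$\psi_i:[0,1]\to[0,1]$ with $\psi_i(t_i)=1$ and $\psi_i\varphi_i=\psi_i$.
By that lemma, $y_i=\psi_i[a]$ and $B_i=B(\varphi_i[a])$ form a cut-off
system. By Lemma~\ref{lem:cutoff}, $T$ is bounded, and it is
$\gamma$-isometric on $B_1E$ for some positive $\gamma\ge(1-8/N)\|T\|$.

\textbf{Step 2.} Let $h_r,h_s,h_1$ be the piecewise linear functions on
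$[0,1]$ with nodes $0,r,s,1$ such that $h_t$ equals $1$ at $t$ and $0$ at the
other nodes. They are nonnegative with sum at most $1$, and
$r,s,1\in\Sp(a)$. By \eqref{eq:calculus}, the span $U$ of
$h_r[a],h_s[a],h_1[a]$ is isometric to $\ell_\infty^3$, and is therefore
rigid. It contains
\[
 a=r\,h_r[a]+s\,h_s[a]+h_1[a].
\]
Since $h_s$ and $h_1$ vanish on $[0,r]$, both $h_s[a]$ and $h_1[a]$ lie in
$B_1E$. By (O1), $T$ is $\gamma$-isometric on $U$. Consequently,
\begin{equation}\label{eq:lower}
 \|Ta\|\ge(1-8/N)\,\|T\|\,\|a\|\qquad(a\in G_N).
\end{equation}

\textbf{Step 3.} Put $a^{[1]}=a$ and $a^{[k+2]}=\{a,a,a^{[k]}\}$. By
\eqref{eq:calculus}, $a\in G_N$ exactly when
$a^{[1]},a^{[3]},\dots,a^{[2N+5]}$ are linearly independent. Applying (O3) on
the real line through a given point of $E$ and a point of $G_N$, we see that
$G_N$ is dense. As $T$ is bounded, \eqref{eq:lower} holds on all of $E$.
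Letting $N\to\infty$ gives $\|Ta\|=\|T\|\,\|a\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts, sufficiency is clear. For (a) we must show that $\cA$ is
rigid. An infinite-dimensional $C^*$-algebra contains a positive element with
infinite spectrum \cite[Exercises 4.6.12--4.6.14]{KR}, so
Proposition~\ref{prop:infinite} applies to it. A finite-dimensional one is an
$\ell_\infty$-sum of full matrix algebras. If there are at least two
summands, we use Theorem~\ref{thm:sum}. If $\cA=\bM_n(\IC)$ with $n\ge3$, we
use Theorem~\ref{thm:matrix}. The case $\dim\cA\le1$ is trivial.

Part (b) follows from Lemma~\ref{lem:TEA}, except for
$\IC\oplus_\infty\IC$ and $\bM_2(\IC)$. These are covered by
Theorem~\ref{thm:spin}(b), whose proof uses only Section~\ref{s:sum}.
\end{proof}

Together with Theorem~\ref{thm:main}(b), the next corollary answers
\cite[Problem 1.1]{LTWW}.

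\begin{corollary}\label{cor:problem}
Let $T:\cA\to\cB$ be a linear bijection between $C^*$-algebras that preserves
parallel pairs. Unless $\cA$ is $\IC\oplus_\infty\IC$ or $\bM_2(\IC)$,
\[
 T(a)=\gamma\,uJ(a)\qquad(a\in\cA)
\]
for some $\gamma>0$, a unitary multiplier $u$ of $\cB$, and a Jordan
$^*$-isomorphism $J:\cA\to\cB$. A linear bijection $\cA\to\cB$ that preserves
parallelism in both directions and is not a multiple of an isometry exists
exactly when $\cA\cong\cB\cong\IC\oplus_\infty\IC$ or
$\cA\cong\cB\cong\bM_2(\IC)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and \cite{Kad,PS}.
For the second, apply Theorem~\ref{thm:main} to the bijection and to its
inverse. Both algebras must be exceptional, and they have the same dimension.
Examples on these two algebras are given after Theorem~\ref{thm:spin}.
\end{proof}

We also obtain the one-direction result for $c_0(\Lambda)$ and
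$\ell_\infty(\Lambda)$ asked for in \cite{LTWW-lp}.

\begin{corollary}
If $X$ is a locally compact Hausdorff space with at least three points, then
the real and complex spaces $C_0(X)$ are rigid.
\end{corollary}

\begin{proof}
For finite $X$, use Theorem~\ref{thm:sum}. Otherwise Urysohn's lemma gives
functions taking arbitrarily many positive values, and
Proposition~\ref{prop:infinite} applies.
\end{proof}

\section{Linear parallelism preservers of standard operator spaces}
\label{s:standard}

In this section all Hilbert spaces are over $\IF=\IR$ or $\IC$ and have
dimension at least two. A subspace of $B(H,K)$ is \emph{standard} when it
contains the space $F(H,K)$ of finite-rank operators. It need not be closed
or unitarily invariant.

\begin{theorem}\label{thm:standard}
Every standard subspace $S$ of $B(H,K)\ne\bM_2(\IF)$ is rigid.
\end{theorem}

\begin{proof}
If $H$ or $K$ is finite-dimensional, then $S=F(H,K)$, and the result follows
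from Theorem~\ref{thm:matrix} and (O2). Suppose that both are
infinite-dimensional, and let $T$ be a parallelism preserver on $S$ of rank
at least two.

Extend given unit vectors $\xi=\xi_1$ and $\eta=\eta_1$ to orthonormal
sequences $(\xi_i)$ in $H$ and $(\eta_i)$ in $K$. Put
\[
 y_i=\eta_i\otimes\xi_i,\qquad
 B_ib=(I-\eta_i\otimes\eta_i)\,b\,(I-\xi_i\otimes\xi_i).
\]
Since $b-B_ib$ has finite rank, $B_i$ maps $S$ into $S$. For each $N$, the
first $N$ terms form a cut-off system, with $W_1=S\cap V(\eta,\xi)$ in the
notation of \eqref{eq:V}. By Lemma~\ref{lem:cutoff}, $T$ is bounded. Letting
$N\to\infty$, we find that $T$ is $\|T\|$-isometric on $S\cap V(\eta,\xi)$.

It remains to see that the union of these subspaces is dense in $S$. Let
$a\in S$ have norm one. Take a unit vector $\xi$ with $c=\|a\xi\|$ close to
$1$, and put $\eta=a\xi/c$. Then $\zeta=a^*\eta-c\xi$ is orthogonal to $\xi$,
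and $\|\zeta\|^2\le1-c^2$. The operator $a'=a-\eta\otimes\zeta$ satisfies
$a'\xi=c\eta$ and $a'^*\eta=c\xi$. Thus $a'\in S\cap V(\eta,\xi)$ and
$\|a-a'\|\le\sqrt{1-c^2}$.
\end{proof}

For surjections we recover the conclusion of \cite[Theorem 4.5]{LTWW}, with
preservation in one direction as the only hypothesis.

\begin{corollary}
Let $S\subseteq B(H,K)\ne\bM_2(\IF)$ and $S'\subseteq B(H',K')$ be standard.
Every surjective linear parallelism preserver $T:S\to S'$ has the form
$b\mapsto\gamma UbV$ or $b\mapsto\gamma Ub^{\mathrm t}V$, where $\gamma>0$
and $U,V$ are unitaries between the appropriate spaces.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:standard}, we may assume that $T$ is an isometry. For
$c\in F(H,K)$, let $\omega_c(b)=\operatorname{tr}(c^*b)$. Since $S$ is
standard, the norm of $\omega_c$ on $S$ is the trace norm of $c$.

We claim that the Fr\'echet derivatives of the norm of $S$ are exactly the
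functionals $\operatorname{Re}\omega_c$ with $c$ a rank-one partial isometry.
For such $c$, a $2\times2$ block estimate gives
$\|c+b\|=|1+\omega_c(b)|+O(\|b\|^2)$. Conversely, suppose that the norm is
Fr\'echet differentiable at $a$. Choose rank-one partial isometries $c_n$ with
$\omega_{c_n}(a)\to\|a\|$. By \v Smulian's lemma \cite[Theorem I.1.4]{DGZ},
$\operatorname{Re}\omega_{c_n}$ converges in norm to the derivative. So $c_n$
converges in trace norm, and its limit is a rank-one partial isometry. This
proves the claim, which also applies to $S'$.

It follows that $\omega_c\circ T=\omega_{\Phi(c)}$ defines a linear bijection
$\Phi:F(H',K')\to F(H,K)$ mapping the rank-one partial isometries onto the
rank-one partial isometries. We finish with the usual argument for rank-one
preservers (compare \cite{Hou}). The maximal subspaces of operators of rank
at most one are of two kinds, $\eta\otimes H$ and $K\otimes\xi$. Two distinct
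ones meet nontrivially exactly when their kinds differ. So $\Phi$ preserves
the kinds or interchanges them. Replacing $T$ by $b\mapsto(Tb)^{\mathrm t}$
if necessary, assume that it preserves them.

Fix unit vectors with $\Phi(\eta_0\otimes\xi_0)=\eta_1\otimes\xi_1$. The
formulas $\Phi(\eta\otimes\xi_0)=U\eta\otimes\xi_1$ and
$\Phi(\eta_0\otimes\xi)=\eta_1\otimes V\xi$ define unitaries $U,V$, and
$\Phi(\eta\otimes\xi)\in\IF\,U\eta\otimes V\xi$. For fixed $\xi\ne0$, the
injective linear maps $\eta\mapsto\Phi(\eta\otimes\xi)$ and
$\eta\mapsto U\eta\otimes V\xi$ are pointwise proportional and agree at
$\eta_0$, so they are equal. Hence $Tb=U^*bV$.
\end{proof}

\section{Linear parallelism preservers of spin spaces and
\texorpdfstring{JB$^*$}{JB*}-triples}\label{s:triple}

Let $H$ be a real inner product space with norm $|\cdot|$. Give
$H_\IC=H+\ii H$ the norm
\begin{equation}\label{eq:spin}
 \|x+\ii y\|^2=|x|^2+|y|^2+2\sqrt{|x|^2|y|^2-\langle x,y\rangle^2}.
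\end{equation}
This is the trace norm of the operator $\IR^2\to H$ with columns $x,y$. When
$\dim H\ge2$, we call $H_\IC$ a \emph{spin space}. The complete spin spaces of
dimension at least three are the spin factors.

Let $\Pi\subseteq H$ be a plane with orthonormal basis $u,v$, and put
$e_\pm=(u\mp\ii v)/2$. In the basis $e_+,e_-$, the coordinates of
$x+\ii y\in\Pi_\IC$ have squared moduli $|x|^2+|y|^2\mp2\det(x,y)$. Thus
$\Pi_\IC$ is identified with $\IC\oplus_\infty\IC$, and $\Pi$ with
$\{(s,\bar s):s\in\IC\}$. In $\Pi_\IC$, therefore,
\begin{equation}\label{eq:det}
 x+\ii y\parallel x'+\ii y'\quad\Longleftrightarrow\quad
 \det(x,y)\det(x',y')\ge0 .
\end{equation}

If $H\subseteq\bM_2(\IC)$ is the space of quaternions, with unit sphere
$SU(2)$, then $e_+,e_-$ are partial isometries with $e_+^*e_-=e_+e_-^*=0$.
Hence \eqref{eq:spin} is the operator norm, and $\bM_2(\IC)$ is a spin space.
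So is the space $\mathbf S_2(\IC)$ of symmetric matrices, which is spanned by
the symmetric quaternions. The next theorem thus extends the descriptions of
self-maps of $\IC\oplus_\infty\IC$ and $\bM_2(\IC)$ in
\cite{LTWW-lp,LTWW-matrix}.

\begin{theorem}\label{thm:spin}
Let $T$ be a linear map from a spin space $H_\IC$ into a complex normed
space.
\begin{enumerate}[{\rm(a)}]
\item $T$ preserves parallel pairs if and only if $\rank T\le1$ or there is
a real-linear map $L$ from $H$ into a real inner product space $H'$ such
that
\[
 \|T(x+\ii y)\|=\|Lx+\ii Ly\|_{H'_\IC}\qquad(x,y\in H).
\]
\item $T$ preserves TEA pairs if and only if it is a scalar multiple of an
isometry.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For sufficiency we show that the complexification $L_\IC$ preserves
parallel pairs. Let $\|a+\lambda b\|=\|a\|+\|b\|$ with $|\lambda|=1$. Choose
a plane $\Pi$ with $a+\lambda b\in\Pi_\IC$, and let $P$ be the complexified
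orthogonal projection onto $\Pi$. Then $\|a\|+\|b\|\le\|Pa\|+\|Pb\|$. An
orthogonal projection does not increase areas, so \eqref{eq:spin} gives
$\|Pc\|<\|c\|$ unless $Pc=c$. Thus $a,b\in\Pi_\IC$. If $L$ is injective on
$\Pi$, it multiplies the product in \eqref{eq:det} by a positive number.
Otherwise $L_\IC$ has rank at most one on $\Pi_\IC$. In both cases
$L_\IC a\parallel L_\IC b$.

Conversely, let $T$ be a preserver of rank at least two, and put $q=p^2$.
Suppose that $x,y\in H$ have independent images, and let $\Pi$ be their real
span. By Lemma~\ref{lem:two}, $p(a)=\|Ma\|$ on $\Pi_\IC$, where
$M(s,t)=\gamma(s+\beta t,\bar\beta s+t)$. This map sends
$\Pi=\{(s,\bar s)\}$ into itself. Therefore
\begin{gather*}
 q(x+y)+q(x-y)=2q(x)+2q(y),\\
 q(x+\ii y)=q(x)+q(y)+
 2\sqrt{q(x)q(y)-\tfrac1{16}\bigl(q(x+y)-q(x-y)\bigr)^2}.
\end{gather*}
Pairs with independent images exist, since $H$ spans $H_\IC$. By (O3) and
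continuity along real lines through one such pair, both identities hold for
all $x,y\in H$. By the first and the Jordan--von Neumann theorem,
$H'=H/(H\cap\ker T)$ with the norm induced by $p$ is an inner product space.
By the second, the quotient map $L$ has the required property.

(b) By Lemma~\ref{lem:TEA}, it suffices to consider an injective TEA
preserver $T$. Apply Lemma~\ref{lem:two} on a subspace $\Pi_\IC$. For
$|\lambda|=1$, the vectors $(1,\lambda)$ and $(1,-\lambda)$ form a TEA pair,
so $|1+\beta\lambda|+|1-\beta\lambda|=2$. Choosing $\lambda$ with
$\beta\lambda=\ii|\beta|$ gives $\beta=0$. Thus $p(a)/\|a\|$ is constant on
each $\Pi_\IC\setminus\{0\}$. It is then constant on $H\setminus\{0\}$, and
hence on $H_\IC\setminus\{0\}$.
\end{proof}

In particular, no spin space is rigid. If $L:H\to H$ is invertible and is not
a multiple of an isometry, then $L_\IC$ preserves parallelism in both
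directions and is not a multiple of an isometry. Hilbert spaces of dimension
at least two are not rigid either, as they are strictly convex. These are the
only obstructions in the class of JB$^*$-triples, which includes
$C^*$-algebras, JB$^*$-algebras and Hilbert $C^*$-modules. See \cite{Chu} for
the general theory.

\begin{theorem}\label{thm:triple}
A JB$^*$-triple that is isometric to neither a Hilbert space nor a spin space
is rigid. On any JB$^*$-triple that is not isometric to a Hilbert space,
every linear TEA preserver is a scalar multiple of an isometry.
\end{theorem}

We list the known facts that we need about a JB$^*$-triple $E$. A
\emph{tripotent} is an element $u=\{u,u,u\}$. It splits $E$ into the Peirce
spaces $E_k(u)=\{x:2\{u,u,x\}=kx\}$, $k=0,1,2$, with projections $P_k(u)$.
It is \emph{minimal} if $E_2(u)=\IC u\ne0$, and \emph{orthogonal} to a
tripotent $v$ if $v\in E_0(u)$. We define $B(x)$ by \eqref{eq:Bergmann}.

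\begin{enumerate}[(J1)]
\item For $a\in E$ there is a set $\Sp(a)\subseteq(0,\|a\|]$, with
$\Sp(a)\cup\{0\}$ compact, and a linear map $f\mapsto f[a]$ from
$C_0(\Sp(a))$ into $E$ that satisfies \eqref{eq:calculus} and sends the
identity function to $a$ \cite{Kaup83}. The bidual $E^{**}$ is a
JB$^*$-triple extending $E$, with separately weak$^*$ continuous product
\cite{Din,BT}. So this calculus extends to bounded Borel functions, with
values in $E^{**}$.

\item The sum $E_2(u)+E_0(u)$ is an $\ell_\infty$-sum, and
$S_\lambda(u)=\lambda^2P_2(u)+\lambda P_1(u)+P_0(u)$ is an isometry for
$|\lambda|=1$ \cite[Lemmas 1.1 and 1.3]{FR}. By the maximum principle,
$S_\lambda(u)$ is a contraction for $|\lambda|\le1$.

\item Mutually orthogonal tripotents $u_1,\dots,u_m$ give a decomposition
$E=\bigoplus_{0\le j\le k\le m}E_{jk}$ with
$E_{jk}\subseteq E_{\delta_{jl}+\delta_{kl}}(u_l)$ for $1\le l\le m$. For
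real $t_1,\dots,t_m$ and $t_0=0$, the operator $B(\sum_lt_lu_l)$ acts on
$E_{jk}$ as the scalar $(1-t_j^2)(1-t_k^2)$ \cite[\S3]{Loos},
\cite[Chapter 1]{Chu}.

\item If the cardinalities of the sets $\Sp(a)$ have a finite bound, then $E$
is a finite $\ell_\infty$-sum of Cartan factors of finite rank, and each
element is a linear combination of mutually orthogonal minimal tripotents
\cite{Kaup81}; see also \cite{CR}. These factors are $B(\IC^r,K)$, the
antisymmetric and the symmetric $n\times n$ matrices, the spin factors, and
the two exceptional factors. For a minimal tripotent $e$ in them,
$\dim E_0(e)$ is respectively
\[
 (r-1)(\dim K-1),\quad \tbinom{n-2}2,\quad \tbinom n2,\quad 1,\quad 5,\quad 10.
\]
The values $0$ and $1$ occur only for factors isometric to Hilbert spaces and
to spin factors, respectively.

\item Any two minimal tripotents in a Cartan factor of rank at least two lie
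in a subtriple isometrically isomorphic to $\bM_2(\IC)$ or
$\mathbf S_2(\IC)$, namely the span of a quadrangle or a trangle
\cite[Lemma 3.10]{FP}. We call such a subtriple a \emph{block}.
\end{enumerate}

\begin{lemma}\label{lem:JB}
Lemma~\ref{lem:Bergmann} and Proposition~\ref{prop:infinite} hold for every
JB$^*$-triple $E$.
\end{lemma}

\begin{proof}
The proof of Proposition~\ref{prop:infinite} uses the structure of $E$ only
through \eqref{eq:calculus} and Lemma~\ref{lem:Bergmann}, so it suffices to
prove that lemma. Part (i) follows from \eqref{eq:calculus} as before.

For the other assertions, fix $n$ and put
$\varphi_i'=\lfloor n\varphi_i\rfloor/n$. Partition $\Sp(a)$ into Borel sets
$\Omega_1,\dots,\Omega_m$ such that each $\varphi_i'$ has a constant value
$t_{ij}$ on $\Omega_j$, and set $t_{i0}=0$. By (J1), the elements
$u_j=\chi_{\Omega_j}[a]$ are mutually orthogonal tripotents in $E^{**}$. By
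(J3), $B_i'=B(\varphi_i'[a])$ acts on $E^{**}_{jk}$ as
$(1-t_{ij}^2)(1-t_{ik}^2)$. Hence the $B_i'$ commute, and
$B_i'=\prod_jS_{1-t_{ij}^2}(u_j)$ is a contraction by (J2).

For each $j$, at most one $t_{ij}$ is nonzero. So at most two of the operators
$I-B_i'$ are nonzero on a given $E^{**}_{jk}$, which gives (C3). Let $u$ be
the sum of those $u_j$ with $t_{ij}=1$. Then $B_i'$ maps into $E^{**}_0(u)$,
while $f[a]\in E^{**}_2(u)$ if $f\varphi_i=f$. Thus (J2) gives (ii) for
$B_i'$. As $n\to\infty$, the operators $B_i'$ converge in norm to
$B(\varphi_i[a])$, and all these properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
The second assertion follows from the first, Lemma~\ref{lem:TEA} and
Theorem~\ref{thm:spin}(b). For the first, Lemma~\ref{lem:JB}, (J4) and
Theorem~\ref{thm:sum} reduce us to a Cartan factor $E$ of finite rank in which
$\dim E_0(e)\ge2$ for every minimal tripotent $e$.

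For a tripotent $w\ne0$ with $E_0(w)\ne0$, put
$V(w)=E_2(w)\oplus_\infty E_0(w)$. This space has dimension at least three,
whether or not $w$ is minimal, so it is rigid. Let $T$ be a parallelism
preserver on $E$ of rank at least two.

\textbf{Step 1.} If $T$ has rank at least two on a block $Q\cong H_\IC$, then
it is a positive multiple of an isometry on $Q$. Indeed, each
$\Pi_\IC\subseteq Q$ is spanned by orthogonal tripotents $e_+,e_-$, and so
lies in the rigid space $V(e_+)$. Therefore
\[
 \frac{p(x)}{\|x\|}=\frac{p(y)}{\|y\|}=\frac{p(x+\ii y)}{\|x+\ii y\|}
\]
whenever $x,y\in H$ have independent images. By (O3) and continuity, this
holds for all nonzero $x,y\in H$, which proves the assertion.

\textbf{Step 2.} Choose minimal tripotents $e,v$ with independent images, and
a block $Q_0$ containing them. By Step 1, $T$ is $\gamma$-isometric on $Q_0$
for some $\gamma>0$. Let $w$ be any minimal tripotent, and let $Q$ be a block
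containing $e$ and $w$. A minimal tripotent lying in a block is orthogonal to
a nonzero tripotent of that block. So any two consecutive terms of
\[
 Q_0,\quad V(e),\quad Q,\quad V(w)
\]
share a two-dimensional subspace. By (O1) and Step 1, $T$ is
$\gamma$-isometric on each of them in turn. By (J4), the spaces $V(w)$ with
$w$ minimal cover $E$. Hence $T$ is $\gamma$-isometric on $E$.
\end{proof}

\end{document}
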